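\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\oo}{\mathfrak o}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Mod}{\mathrm{Mod}^{\mathrm{sm}}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
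\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\title[A short proof of homological branching laws]{A short proof of the
homological branching laws for $\GL_2$ over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\QQ_p$. Chen and Wang proved homological
branching laws for irreducible mod $p$ representations of $\GL_2(F)$ restricted
to maximal tori, with $F=\QQ_p$ in the supersingular case, and deduced analogous
laws for Banach space representations. We give a short proof of both results.
The main step shows that for $p\geq5$ a supersingular representation of
$\GL_2(\QQ_p)$, restricted to a maximal torus, is the sum of two copies of the
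compact induction of its central character. A single argument covers the split,
unramified and ramified tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Branching laws for maximal tori}

Let $F$ be a finite extension of $\QQ_p$ and let $H$ be a maximal torus of
$G=\GL_2(F)$. The branching problem for $(G,H)$ asks how the characters of $H$
appear in an infinite-dimensional irreducible smooth representation of $G$.
Over the complex numbers a character occurs at most once as a quotient, and by
Tunnell \cite{Tun} and Saito \cite{Sai} an $\varepsilon$-factor decides whether
it does. The answer in characteristic $p$ is different. For $F=\QQ_p$ with $p$
odd and $H$ nonsplit, Morra \cite{Mor14} described the restriction to $H$ and
showed that no character is a quotient of it, although higher extension groups
can be nonzero. One is thus led to homological branching laws in the sense of
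Prasad \cite{Pra}.

Chen and Wang \cite{CW} established such laws for all maximal tori, with mod $p$
and with $p$-adic coefficients. Wang and Yang \cite{WY} have since extended
their calculations to obtain the vanishing in degree zero for supersingular
representations over any $F$. Most of the work in \cite{CW} concerns the
supersingular representations of $\GL_2(\QQ_p)$. The purpose of this paper is to
replace that work by an elementary argument, and so to give a short and complete
proof of the main theorems of \cite{CW}.

\subsection{The main theorems}

Put $d=[F:\QQ_p]$. Let $Z$, $T$ and $B$ be the center, the diagonal torus and
the upper triangular subgroup of $G$. We take either $H=T$, and put
$\delta_H=1$, or $H=L^\times$ for a quadratic field extension $L/F$, and put
$\delta_H=0$. The prime $p$ is arbitrary, but supersingular representations are
considered only under the hypothesis
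\begin{equation}\label{eq:hyp}
F=\QQ_p\quad\text{and}\quad H/Z\text{ has no $p$-torsion}.
\end{equation}

\begin{remark}
For $p\geq5$, which is the standing assumption of \cite{CW}, hypothesis
\eqref{eq:hyp} just says that $F=\QQ_p$. Indeed $T/Z\cong\QQ_p^\times$, the map
$x\mapsto x/\bar x$ embeds $L^\times/Z$ in $L^\times$, and a primitive $p$-th
root of unity has degree $p-1$ over $\QQ_p$. For the same reason \eqref{eq:hyp}
holds for $F=\QQ_3$ unless $H=\QQ_3(\sqrt{-3})^\times$. So the statements below
also contain the cases of small primes in \cite[Rem.~1.2(ii)]{CW}.
\end{remark}

\subsubsection{Mod $p$ representations}\label{sec:setting}

Let $\FF$ be a finite field of characteristic $p$, taken sufficiently large. Let
$\pi$ be an admissible smooth $\FF$-representation of $G$ which is absolutely
irreducible and infinite-dimensional, and let $\zeta$ be its central character.
If $\pi$ is supersingular, assume \eqref{eq:hyp} and put $m_\pi=2$. Otherwise
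put $m_\pi=1$. Let $\eta:H\to\FF^\times$ be a smooth character extending
$\zeta$.

\begin{definition}[{\cite[Def.~1.1]{CW}}]
The character $\eta$ is \emph{exceptional for $\pi$} in the following two cases,
and \emph{nonexceptional} in all others:
\begin{enumerate}
\item[(i)] $\pi=\St\otimes(\chi\circ\det)$ and $\eta=(\chi\circ\det)|_H$;
\item[(ii)] $H=T$, $\pi=\Ind_B^G\chi_1\boxtimes\chi_2$, and $\eta$ is
$\chi_1\boxtimes\chi_2$ or $\chi_2\boxtimes\chi_1$.
\end{enumerate}
It is exceptional for a representation of finite length if it is exceptional for
some infinite-dimensional irreducible constituent.
\end{definition}

\begin{mainthm}[Chen--Wang]\label{thm:modp}
\leavevmode
\begin{enumerate}
\item[(i)] If $\eta$ is nonexceptional for $\pi$, then
\[
\RHom_{H,\zeta}(\pi,\eta)\simeq\FF^{\oplus m_\pi}[-d],\qquad
\RHom_{H,\zeta}(\eta,\pi)\simeq\FF^{\oplus m_\pi}[-\delta_H].
\]
\item[(ii)] If $\eta$ is exceptional for $\pi$ and $H/Z$ has no $p$-torsion,
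then these two complexes have finite-dimensional total cohomology. Their
Euler--Poincar\'e characteristics are $(-1)^dm_\pi$ and $(-1)^{\delta_H}m_\pi$
respectively.
\end{enumerate}
\end{mainthm}

\begin{corollary}[Chen--Wang]\label{cor:LLC}
Let $F=\QQ_p$ and $p\geq5$. Let $\pi(\brho)$ be attached to a two-dimensional
Galois representation $\brho$ by the mod $p$ local Langlands correspondence.
Then Theorem~\ref{thm:modp} holds for $\pi(\brho)$, with $2$ in place of
$m_\pi$.
\end{corollary}

\subsubsection{Banach space representations}

Let $E/\QQ_p$ be finite and sufficiently large, with ring of integers $\OO$,
uniformizer $\varpi$ and residue field $\FF$. Let $\Pi$ be an admissible unitary
$E$-Banach space representation of $G$ which is absolutely irreducible and
infinite-dimensional. It has a central character $\zeta$ by \cite{DS}. One calls
$\Pi$ \emph{ordinary} if it is a subquotient of the continuous parabolic
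induction of a unitary character. In that case put $m_\Pi=1$. Otherwise assume
\eqref{eq:hyp} and put $m_\Pi=2$. Let $\Pi^0\subset\Pi$ be an open bounded
invariant lattice, and let $\eta^0:H\to\OO^\times$ be a continuous character
extending $\zeta$.

\begin{mainthm}[Chen--Wang]\label{thm:banach}
Suppose that $\eta^0/\varpi$ is nonexceptional for $\Pi^0/\varpi$. Then
\begin{align*}
\varprojlim_n\Ext^i_{\Mod_{H,\zeta}(\OO/\varpi^n)}
(\Pi^0/\varpi^n,\eta^0/\varpi^n)
&\cong\begin{cases}\OO^{\oplus m_\Pi},&i=d,\\0,&i\neq d,\end{cases}\\
\varprojlim_n\Ext^i_{\Mod_{H,\zeta}(\OO/\varpi^n)}
(\eta^0/\varpi^n,\Pi^0/\varpi^n)
&\cong\begin{cases}\OO^{\oplus m_\Pi},&i=\delta_H,\\0,&i\neq\delta_H.\end{cases}
\end{align*}
In particular, the nonzero groups have dimension $m_\Pi$ over $E$ after
inverting $p$.
\end{mainthm}

\subsection{Outline of the proofs}

We deduce the supersingular case from the following description of the
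restriction itself.

\begin{mainthm}\label{thm:structure}
In the setting of \S\ref{sec:setting}, if $\pi$ is supersingular, then
\[
\pi|_H\cong(\cInd_Z^H\zeta)^{\oplus2}.
\]
\end{mainthm}

A principal or special series differs from one copy of $\cInd_Z^H\zeta$ only by
exceptional characters. Theorem~\ref{thm:modp} therefore comes down to
$\cInd_Z^H\zeta$ and to characters, for which a Koszul complex suffices.
Theorem~\ref{thm:banach} follows by induction on $n$.

\subsubsection{Proof sketch for Theorem~\ref{thm:structure}}

The representation $\pi$ is the cokernel of a Hecke operator $\Phi$ on a space
of functions on the Bruhat--Tits tree. Let $R_n$ be the space of functions
supported on the $n$-th $H$-orbit of vertices. Along each edge $\Phi$ has rank
one, and the lines arriving at a vertex from the next orbit span the fiber at
that vertex. This has two consequences. First, $R_n$ is a cyclic representation
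of $H$. Second, its image in $\pi$ lies in the image of $R_{n+2}$. Thus $\pi$ is
built from two increasing unions of cyclic representations, one for each parity
of $n$. Each union is isomorphic to $\cInd_Z^H\zeta$, for the same reason that
an infinite increasing union of cyclic $p$-groups is isomorphic to
$\QQ_p/\ZZ_p$.

\subsubsection{Relation to earlier work}

The proof in \cite[\S\S3.2, 4.2]{CW} starts from the same spaces $R_n$. It
computes their Ext-groups by explicit resolutions, and then the matrices of
$\Phi$ on these groups. This is done separately for the three kinds of tori,
with subcases according to the weight and to $\eta$. We need none of these
computations or case distinctions. We also do not need the derived right adjoint
of compact induction, or the comparison with continuous cohomology, used there.
Our treatment of principal and special series by orbits on $\mathbb P^1(F)$, and
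the plan of lifting from $\FF$ to $\OO/\varpi^n$, follow \cite{CW}.

Several other ideas are borrowed. Splitting $\Phi$ into an outward and an inward
part, relative to a vertex, goes back to \cite{BL,Bre}. Morra \cite{Mor11} used
it to write $\pi|_{\GL_2(\ZZ_p)}$ as the sum of an even and an odd inductive
limit. For nonsplit $H$, Theorem~\ref{thm:structure} is close to his description
in \cite{Mor14}, and we do not claim the statement as new in that case.
Pa\v sk\=unas \cite{Pas10} obtained injective representations of
$\mat1{\ZZ_p}01$ inside $\pi$ as unions of cyclic ones. The description of torus
orbits by quadratic orders is classical in the theory of Heegner points; see for
instance \cite{BD}. What we add is a direct argument which treats all tori at
once, including the split torus, which is not compact modulo the center.

No result proved in \cite{CW} is used. Like \cite{CW}, we quote the
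classification of irreducible mod $p$ representations and the known constituents
of $\pi(\brho)$ and of $\Pi^0/\varpi$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains two lemmas on representations of $H/Z$ and
recalls the classification. Theorems~\ref{thm:structure} and~\ref{thm:modp} are
proved in \S\ref{sec:modp}, Corollary~\ref{cor:LLC} in \S\ref{sec:LLC}, and
Theorem~\ref{thm:banach} in \S\ref{sec:banach}.

\subsection{Notation}

We write $\Mod_{H,\zeta}(\OO/\varpi^n)$ for the category of smooth
representations of $H$ over $\OO/\varpi^n$ on which $Z$ acts by $\zeta$, and
$\RHom_{H,\zeta}$ for the derived Hom in $\Mod_{H,\zeta}(\FF)$. We omit $\zeta$
when no central action is prescribed. The symbols $C^\infty$ and $C_c^\infty$
denote locally constant functions, with compact support in the second case. A
representation is \emph{cyclic} if one vector generates it.

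\section{Preliminaries}\label{sec:prelim}

\subsection{The regular representation of $H/Z$}

Put $A=H/Z$. This is either $F^\times$ or a compact abelian $p$-adic Lie group
of dimension $d$. We may therefore fix a decomposition
\[
A=\Delta\times\Gamma,\qquad \Delta=\ZZ^{\delta_H}\times\mu,\qquad
\Gamma\cong\ZZ_p^d,
\]
with $\mu$ finite. Twisting by $\eta^{-1}$ is an equivalence
$\Mod_{H,\zeta}(\FF)\to\Mod_A(\FF)$. It sends $\eta$ to the trivial character
$\FF$, and it sends $\cInd_Z^H\zeta$ to the regular representation
\[
\CC:=C_c^\infty(A,\FF).
\]

\begin{lemma}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item[(i)] $\RHom_A(\CC,\FF)\simeq\FF[-d]$ and
$\RHom_A(\FF,\CC)\simeq\FF[-\delta_H]$.
\item[(ii)] If $\xi\neq1$ is a smooth character of $A$, then
$\RHom_A(\xi,\FF)\simeq0$ and $\RHom_A(\FF,\xi)\simeq0$.
\item[(iii)] If $A$ has no $p$-torsion, then $\RHom_A(\FF,\FF)$ has
finite-dimensional total cohomology and Euler--Poincar\'e characteristic zero.
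\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\CC=\cInd_\Gamma^AC^\infty(\Gamma,\FF)$ with $\Gamma$ open in $A$.
The dual of $C^\infty(\Gamma,\FF)$ is
$\Lambda=\FF[[\Gamma]]\cong\FF[[z_1,\dots,z_d]]$. Frobenius reciprocity,
Pontryagin duality and the Koszul resolution of $\FF$ give in turn
\[
\RHom_A(\CC,\FF)\simeq\RHom_\Gamma(C^\infty(\Gamma,\FF),\FF)
\simeq\RHom_\Lambda(\FF,\Lambda)\simeq\FF[-d].
\]
Next, restriction from $A$ to $\ZZ^{\delta_H}$ has the exact right adjoint
$V\mapsto C^\infty(\mu\times\Gamma,V)$, which sends $\FF[\ZZ^{\delta_H}]$ to
$\CC$. Hence
\[
\RHom_A(\FF,\CC)\simeq\RHom_{\ZZ^{\delta_H}}(\FF,\FF[\ZZ^{\delta_H}]).
\]
For $\delta_H=0$ this is $\FF$. For $\delta_H=1$ it is the complex
$t-1:\FF[t^{\pm1}]\to\FF[t^{\pm1}]$ in degrees $0$ and $1$, which is
quasi-isomorphic to $\FF[-1]$.

(ii) Choose $a\in A$ with $\xi(a)\neq1$. Since $A$ is abelian, $a$ defines an
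endomorphism of the identity functor of $\Mod_A(\FF)$. Its actions on an
Ext-group through the two arguments therefore agree. So $\xi(a)-1$ kills the
groups in question.

(iii) Here $|\mu|$ is prime to $p$. In the Hochschild--Serre spectral sequence
converging to $\Ext_A^*(\FF,\FF)$, the term
$E_2^{ij}=H^i(\Delta,\FF)\otimes H^j(\Gamma,\FF)$ thus has dimension
$\binom{\delta_H}{i}\binom dj$. The alternating sum of these numbers is zero
because $d\geq1$.
\end{proof}

\subsection{Unions of cyclic representations}

\begin{lemma}\label{lem:union}
Assume \eqref{eq:hyp}. Let $M$ be a smooth representation of $A$ which is the
union of a chain $0=M_0\subseteq M_1\subseteq M_2\subseteq\cdots$ of cyclic
subrepresentations. Suppose that the $\FF[\Delta]$-module $M_{j+1}/M_j$ is
projective for all $j$, and is free and nonzero for large $j$. Then $M\cong\CC$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a topological generator of $\Gamma\cong\ZZ_p$, and put
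$z=\gamma-1$ and $S=\FF[\Delta]$. As $z^{p^k}=\gamma^{p^k}-1$, a smooth
representation of $A$ is the same as an $S[z]$-module on which $z$ is locally
nilpotent. The functions $\binom xk$, $k\geq0$, form a basis of
$C^\infty(\ZZ_p,\FF)$, and $z\binom xk=\binom x{k-1}$. Hence
\[
\CC\cong S[z^{\pm1}]/S[z].
\]
Since $\FF[\mu]$ is a product of fields, $S$ is a finite product of domains. The
hypotheses pass to each factor, so we may assume that $S$ is a domain.

Let $N$ be a cyclic $S[z]$-module which is killed by a power of $z$ and is
torsion-free of rank $a$ over $S$. It embeds in
$N\otimes_S\Frac(S)\cong\Frac(S)[z]/(z^a)$, so its annihilator is $z^aS[z]$. We
apply this to $M_j$ and to $M_{j+1}/M_j$. If $a_j$ is the rank of $M_j$, then
$a_j\to\infty$ and
\[
M_j\cong S[z]/(z^{a_j}),\qquad M_j=z^{a_{j+1}-a_j}M_{j+1}.
\]
Consider the indices $j$ with $a_j>0$. The surjection
$z^{a_{j+1}-a_j}:M_{j+1}\to M_j$ has kernel $z^{a_j}M_{j+1}\subseteq zM_{j+1}$.
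By Nakayama's lemma, any preimage of a generator of $M_j$ generates $M_{j+1}$.
So we can choose generators $e_j$ of $M_j$ with $e_j=z^{a_{j+1}-a_j}e_{j+1}$.
Then $z^{-a_j}\mapsto e_j$ defines an isomorphism $S[z^{\pm1}]/S[z]\to M$.
\end{proof}

\subsection{Irreducible mod $p$ representations}\label{sec:class}

By Barthel--Livn\'e \cite{BL}, and because $\FF$ is large, $\pi$ is of one of
three kinds:
\begin{itemize}
\item a principal series $\Ind_B^G\chi_1\boxtimes\chi_2$ with
$\chi_1\neq\chi_2$;
\item a special series
$\St\otimes(\chi\circ\det)=(\Ind_B^G\chi\boxtimes\chi)/(\chi\circ\det)$;
\item a supersingular representation.
\end{itemize}

Let $F=\QQ_p$ and $K=\GL_2(\ZZ_p)$. For $0\leq r\leq p-1$ let
$\sigma=\Sym^r\FF^2$, viewed as the space of forms of degree $r$ in the standard
basis vectors $X,Y$. It is a representation of $KZ$, with $K$ acting through
$\GL_2(\FF_p)$ and $p\in Z$ acting trivially. Put
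$R=\cInd_{KZ}^G\sigma=\FF[G]\otimes_{\FF[KZ]}\sigma$ and write $[g,f]$ for
$g\otimes f$. The standard Hecke operator is the $G$-endomorphism of $R$ given by
\begin{equation}\label{eq:hecke}
\Phi[g,f]=f(0,1)\bigl[g\mat100p,Y^r\bigr]
+\sum_{i=0}^{p-1}f(1,i)\bigl[g\mat p{-i}01,X^r\bigr].
\end{equation}
By Breuil \cite[Thms.~1.1 and 1.3]{Bre}, the supersingular representations of
$\GL_2(\QQ_p)$ are the twists of the representations $R/\Phi R$, and $r$ and
$p-1-r$ give the same representation up to twist. So every supersingular $\pi$
can be written as
\begin{equation}\label{eq:presentation}
\pi\cong(R/\Phi R)\otimes(\chi\circ\det)\qquad\text{with }0\leq r\leq p-2.
\end{equation}

\section{Homological branching for mod $p$ representations}\label{sec:modp}

\subsection{Principal series and special series}

\begin{lemma}\label{lem:ps}
Let $\chi_1,\chi_2$ be smooth characters of $F^\times$, possibly equal, with
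$\chi_1\chi_2=\zeta$. There is an exact sequence of representations of $H$
\[
0\to\cInd_Z^H\zeta\to\Ind_B^G\chi_1\boxtimes\chi_2\to Q\to0,
\]
where $Q=0$ if $H=L^\times$, and
$Q=(\chi_1\boxtimes\chi_2)\oplus(\chi_2\boxtimes\chi_1)$ if $H=T$.
\end{lemma}

\begin{proof}
The group $A$ acts simply transitively on an open subset $\Omega$ of
$B\backslash G=\mathbb P^1(F)$. If $H=L^\times$, then $\Omega$ is the whole
space, because $F^2$ is a line over $L$. If $H=T$, then $\Omega$ is the
complement of the two fixed points $B$ and $Bw$, where $w=\mat0110$. Fix
$Bg\in\Omega$. The orbit map $A\to\Omega$ is a homeomorphism, so
$f\mapsto(h\mapsto f(gh))$ identifies the functions supported in $\Omega$ with
$\cInd_Z^H\zeta$. For $H=T$ these functions form the kernel of the surjection
$f\mapsto(f(1),f(w))$ onto $Q$.
\end{proof}

\subsection{Supersingular representations of $\GL_2(\QQ_p)$}

In this subsection we assume \eqref{eq:hyp}. The vertices of the Bruhat--Tits
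tree are the elements of $G/KZ$, that is, the homothety classes of lattices in
$\QQ_p^2$. The neighbors of a lattice are its $p+1$ sublattices of index $p$. We
have $R=\bigoplus_x\sigma_x$, where $\sigma_x=[g,\sigma]$ for the vertex
$x=gKZ$. The $p+1$ terms of \eqref{eq:hecke} lie over the $p+1$ neighbors $y$ of
$x$. We write $\Phi_{yx}:\sigma_x\to\sigma_y$ for these components of $\Phi$.

\begin{lemma}\label{lem:local}
Let $x$ be a vertex and let $J$ be a set of at least $r+1$ neighbors of $x$.
\begin{enumerate}
\item[(i)] The map
$(\Phi_{yx})_{y\in J}:\sigma_x\to\bigoplus_{y\in J}\sigma_y$ is injective.
\item[(ii)] The spaces $\Phi_{xy}(\sigma_y)$, $y\in J$, are lines, and they span
$\sigma_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x=KZ$. The coefficients in \eqref{eq:hecke} are the values of $f$
at the points of $\mathbb P^1(\FF_p)$. A nonzero form of degree $r$ has at most
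$r$ zeros there, which gives (i).

Let $\alpha=\mat p001$. By \eqref{eq:hecke}, the component of $\Phi[\alpha,f]$
at $x$ is $f(0,1)[1,Y^r]$. So for a neighbor $y=k\alpha x$, with $k\in K$, the
image of $\Phi_{xy}$ is the line spanned by $(kY)^r$. The lattice
$k\alpha\ZZ_p^2$ is the preimage of $\FF_p\cdot kY\subset\FF_p^2$, so distinct
neighbors give nonproportional linear forms $kY$. The $r$-th powers of $r+1$
such forms are a basis of $\sigma$, by the Vandermonde determinant and because
the $\binom rj$ are prime to $p$.
\end{proof}

\begin{lemma}\label{lem:orbits}
The $H$-orbits of vertices can be numbered $\XX_0,\XX_1,\XX_2,\dots$ so that the
following hold for every $x\in\XX_n$.
\begin{enumerate}
\item[(i)] If $n\geq1$, then $x$ has one neighbor in $\XX_{n-1}$ and $p$
neighbors in $\XX_{n+1}$.
\item[(ii)] If $n=0$, then $x$ has at least $p-1$ neighbors in $\XX_1$, and its
other neighbors lie in $\XX_0$.
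\item[(iii)] The stabilizer of $x$ in $A$ is compact, and is pro-$p$ if
$n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H=T$, put $L=\QQ_p\times\QQ_p$. In all cases $H=L^\times$, and we identify
$\QQ_p^2$ with $L$ as an $L$-module. Let $\oo_0=\ZZ_p\oplus\ZZ_p\theta$ be the
maximal order of $L$, let $\oo_n=\ZZ_p+p^n\oo_0$, and let $\XX_n$ be the orbit
of the lattice $\oo_n$. These orbits are distinct, since the ring of multipliers
of $h\oo_n$ is $\oo_n$ for all $h\in H$.

The neighbors of $\oo_n$ are the preimages of the lines in the two-dimensional
algebra $\oo_n/p$. If a line is spanned by the image of $u\in\oo_n^\times$, its
preimage is $u\oo_{n+1}$. Any other line is spanned by a nonunit, and so is a
maximal ideal. For $n\geq1$ we have $\oo_n/p=\FF_p[\epsilon]/(\epsilon^2)$ with
$\epsilon=p^n\theta$. There is then exactly one such line, and its preimage is
$p\oo_{n-1}$. The ring $\oo_0$ is a discrete valuation ring or
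$\ZZ_p\times\ZZ_p$. It has at most two maximal ideals, each of the form $h\oo_0$
with $h\in H$. This proves (i) and (ii). As the tree is connected, it also shows
that every vertex lies in some $\XX_n$.

The stabilizer of $x$ is $\oo_n^\times Z/Z$. For $n\geq1$ this is a quotient of
$1+p^n\oo_0$, whence (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Write $\pi$ as in \eqref{eq:presentation}. We twist the action of $H$ on $R$ by
$(\chi\circ\det)\eta^{-1}$, which makes $R$ a representation of $A$. We must
show that $R/\Phi R\cong\CC^{\oplus2}$.

Put $R_n=\bigoplus_{x\in\XX_n}\sigma_x$, and $R_n=0$ for $n<0$. By
Lemma~\ref{lem:orbits} there is a decomposition into $A$-equivariant maps
\[
\Phi=\Phi^++\Phi^-+\Phi^0,
\]
where $\Phi^\pm(R_n)\subseteq R_{n\pm1}$, while $\Phi^0$ preserves $R_0$ and
kills the other $R_n$. Call the neighbors of $x\in\XX_n$ in $\XX_{n+1}$ its
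\emph{children}. Every vertex of $\XX_{n+1}$ is a child of exactly one vertex.
Every vertex has at least $p-1\geq r+1$ children, so Lemma~\ref{lem:local}
applies to them.

\smallskip\noindent
\emph{Step 1. The map $\Phi^-:R_{n+1}\to R_n$ is surjective and $R_n$ is
cyclic.} By Lemma~\ref{lem:local}(ii), $R_n$ is spanned by the lines
$\Phi^-(\sigma_y)$ with $y\in\XX_{n+1}$. The group $A$ permutes these lines
transitively.

\smallskip\noindent
\emph{Step 2. The map $\Phi^+$ is injective. The $\FF[\Delta]$-module
$R_n/\Phi^+R_{n-1}$ is projective for $n\geq0$, and is free and nonzero for
$n\geq2$.} For $n\geq1$, the map $\Phi^+:R_{n-1}\to R_n$ is the direct sum, over
$x\in\XX_{n-1}$, of the maps
\[
\sigma_x\longrightarrow\bigoplus_{y\text{ a child of }x}\sigma_y.
\]
These are injective by Lemma~\ref{lem:local}(i). Let $Q_x$ be the cokernel and
$\Delta_x$ the stabilizer of $x$ in $\Delta$. Grouping the vertices into
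$\Delta$-orbits, we see that $R_n/\Phi^+R_{n-1}$ is a direct sum of modules
$\FF[\Delta]\otimes_{\FF[\Delta_x]}Q_x$. By Lemma~\ref{lem:orbits}(iii) the
group $\Delta_x$ is finite. It thus lies in $\mu$ and has order prime to $p$, so
these modules are projective. If $n\geq2$, then $\Delta_x$ is also a $p$-group,
hence trivial, and $\dim Q_x=(p-1)(r+1)>0$. For $n=0$, the same argument with
$\sigma_x$, $x\in\XX_0$, in place of $Q_x$ shows that $R_0$ is projective.

\smallskip
Now put $\Psi=\Phi^++\Phi^-$. It exchanges $R_\ev=\bigoplus_nR_{2n}$ and
$R_\od=\bigoplus_nR_{2n+1}$, so
\[
R/\Psi R=M_\ev\oplus M_\od,\qquad
M_\ev=R_\ev/\Psi R_\od,\quad M_\od=R_\od/\Psi R_\ev.
\]

\noindent
\emph{Step 3. The map $\Psi$ is injective, and $M_\ev\cong M_\od\cong\CC$.} If
the highest nonzero component of $v\in R$ is $v_k\in R_k$, then that of $\Psi v$
is $\Phi^+v_k\in R_{k+1}$, by Step~2. Hence $\Psi$ is injective and
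\begin{equation}\label{eq:top}
R_n\cap\Psi R\subseteq\Phi^+R_{n-1}.
\end{equation}
Let $M_n$ be the image of $R_n$ in $R/\Psi R$. It is cyclic by Step~1. Modulo
$\Psi R$ we have $\Phi^+v\equiv-\Phi^-v$, and $\Phi^-R_{n-1}=R_{n-2}$ by Step~1.
So the image of $\Phi^+R_{n-1}$ is $M_{n-2}$. Together with \eqref{eq:top} this
gives, for all $n\geq0$,
\[
M_{n-2}\subseteq M_n,\qquad M_n/M_{n-2}\cong R_n/\Phi^+R_{n-1}.
\]
By Step~2, Lemma~\ref{lem:union} applies to the chains
$0\subseteq M_0\subseteq M_2\subseteq\cdots$ and
$0\subseteq M_1\subseteq M_3\subseteq\cdots$. Their unions are $M_\ev$ and
$M_\od$.

\smallskip\noindent
\emph{Step 4. Conclusion.} The map $\Phi^0=\Phi-\Psi$ kills $R_\od$ and has
image in $R_\ev$. So the following diagram, whose rows consist of inclusions and
projections, commutes:
\[
\begin{CD}
0@>>>R_\od@>>>R@>>>R_\ev@>>>0\\
@.@VV{\Psi}V@VV{\Phi}V@VV{\Psi}V\\
0@>>>R_\ev@>>>R@>>>R_\od@>>>0.
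\end{CD}
\]
The snake lemma and Step~3 give an exact sequence
$0\to\CC\to R/\Phi R\to\CC\to0$. In the notation of Lemma~\ref{lem:union}, $\CC$
is a divisible $\FF[z]$-module, hence an injective representation of $\Gamma$.
Therefore $\Ext^1_A(\CC,\CC)=\Ext^1_\Gamma(C^\infty(\Gamma,\FF),\CC)=0$, and the
sequence splits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modp}}

Twist by $\eta^{-1}$. If $\pi$ is supersingular, it becomes $\CC^{\oplus2}$ by
Theorem~\ref{thm:structure}, and Lemma~\ref{lem:ext}(i) gives the result.

Otherwise $\pi$ is a representation $\Ind_B^G\chi_1\boxtimes\chi_2$, or the
quotient of $\Ind_B^G\chi\boxtimes\chi$ by $\chi\circ\det$. By
Lemma~\ref{lem:ps}, it is linked to $\cInd_Z^H\zeta$ by at most two short exact
sequences, whose remaining terms are finite sums of characters exceptional for
$\pi$. If $\eta$ is nonexceptional, these characters become nontrivial after the
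twist. By Lemma~\ref{lem:ext}(ii), the two complexes for $\pi$ are then
quasi-isomorphic to those for $\CC$. If $\eta$ is exceptional and $A$ has no
$p$-torsion, then by Lemma~\ref{lem:ext}(ii) and (iii) each character
contributes a complex with finite-dimensional total cohomology and
Euler--Poincar\'e characteristic zero. In both cases Lemma~\ref{lem:ext}(i)
finishes the proof.\qed

\section{Finite length and the mod $p$ local Langlands correspondence}
\label{sec:LLC}

\begin{proposition}\label{prop:finite}
Let $V$ be a smooth $\FF$-representation of $G$ of finite length with central
character $\zeta$. Suppose that every constituent of $V$ is either a
representation $\pi$ as in \S\ref{sec:setting}, or a character $\chi\circ\det$
such that $\St\otimes(\chi\circ\det)$ is also a constituent. Let $m_V$ be the
sum of the $m_\pi$ over the infinite-dimensional constituents, counted with
multiplicity. Then Theorem~\ref{thm:modp} holds for $V$, with $m_V$ in place of
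$m_\pi$.
\end{proposition}

\begin{proof}
If $\eta$ is nonexceptional for $V$, it differs from the restriction to $H$ of
every one-dimensional constituent. These constituents contribute nothing, by
Lemma~\ref{lem:ext}(ii). The others all contribute in the same degree, so the
dimensions add. Part (ii) follows from Theorem~\ref{thm:modp},
Lemma~\ref{lem:ext}(ii) and (iii), and additivity of the Euler--Poincar\'e
characteristic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLC}]
We use the definition of $\pi(\brho)$ in \cite{Bre,Col}, which is recalled in
\cite[\S5.1]{CW}. If $\brho$ is absolutely irreducible, $\pi(\brho)$ is
supersingular. Otherwise it has exactly two infinite-dimensional constituents,
neither of them supersingular, and a character $\chi\circ\det$ occurs only
together with $\St\otimes(\chi\circ\det)$. So Proposition~\ref{prop:finite}
applies with $m_V=2$.
\end{proof}

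\section{Homological branching for Banach space representations}
\label{sec:banach}

\subsection{The reduction of $\Pi$}

\begin{lemma}\label{lem:reduction}
The representation $V=\Pi^0/\varpi$ satisfies the hypotheses of
Proposition~\ref{prop:finite}, and $m_V=m_\Pi$.
\end{lemma}

\begin{proof}
If $\Pi$ is ordinary, then $V^{\rm ss}$ is contained in the semisimplification
of some $\Ind_B^G\chi_1\boxtimes\chi_2$. Being infinite-dimensional, it contains
the unique infinite-dimensional constituent, and the claim follows.

Otherwise $F=\QQ_p$, and we use \cite[Thms.~1.4 and 1.9]{CDP}; see also
\cite{Pas13} for $p\geq5$. These theorems say that $V$ has finite length and
that, for $E$ large, $V^{\rm ss}$ is either absolutely irreducible supersingular
or of the form
\[
(\Ind_B^G\chi_1\boxtimes\chi_2\omega^{-1})^{\rm ss}\oplus
(\Ind_B^G\chi_2\boxtimes\chi_1\omega^{-1})^{\rm ss},
\]
where $\omega(x)=x|x|\bmod p$. In both cases the hypotheses hold with $m_V=2$.
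\end{proof}

\subsection{Lifting extension groups}

\begin{lemma}\label{lem:lift}
Let $U$ and $W$ be $\OO[A]$-modules without $\OO$-torsion such that
$U_n=U/\varpi^n$ and $W_n=W/\varpi^n$ are smooth for all $n$. Put
\[
N_n^i=\Ext^i_{\Mod_A(\OO/\varpi^n)}(U_n,W_n).
\]
Suppose that $N_1^i=0$ for $i\neq q$ and that $\dim_\FF N_1^q=m<\infty$. Then
$N_n^i=0$ for $i\neq q$ and all $n$, and $\varprojlim_nN_n^q\cong\OO^{\oplus m}$.
\end{lemma}

\begin{proof}
We work in the category of smooth representations of $A$ on torsion
$\OO$-modules, which has enough injectives. An injective object $I$ is
$\varpi$-divisible. Indeed, a vector of $I$ is given by a map
$\cInd_{A'}^A(\OO/\varpi^n)\to I$ for some compact open subgroup $A'$ and some
$n$, and this map extends along the injection
$\varpi:\cInd_{A'}^A(\OO/\varpi^n)\to\cInd_{A'}^A(\OO/\varpi^{n+1})$.

Let $I^\bullet$ be an injective resolution of $W[1/p]/W$. By divisibility,
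$I^\bullet[\varpi^n]$ is a resolution of $\varpi^{-n}W/W\cong W_n$. Its terms
are injective in $\Mod_A(\OO/\varpi^n)$. Hence
\[
N_n^i=H^i\bigl(\Hom_{\OO[A]}(U_n,I^\bullet)\bigr).
\]
The exact sequences $0\to U_a\xrightarrow{\varpi^b}U_{a+b}\to U_b\to0$ now give
long exact sequences. By induction $N_n^i=0$ for $i\neq q$, and so we have exact
sequences
\[
0\to N_b^q\to N_{a+b}^q\to N_a^q\to0.
\]
The surjection here is the transition map, since $\varpi^b$ identifies
$I^\bullet[\varpi^{a+b}]/\varpi^a$ with $I^\bullet[\varpi^a]$.

It follows that $N_n^q$ has length $nm$. Multiplication by $\varpi$ on $N_n^q$
is the composite $N_n^q\twoheadrightarrow N_{n-1}^q\hookrightarrow N_n^q$, so
$N_n^q/\varpi\cong N_1^q$. Lift a basis of $N_1^q$ to $\varprojlim_nN_n^q$. This
gives compatible maps $(\OO/\varpi^n)^{\oplus m}\to N_n^q$. They are surjective
by Nakayama's lemma, and bijective because the lengths agree.
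\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Twisting by $(\eta^0)^{-1}$ identifies $\Mod_{H,\zeta}(\OO/\varpi^n)$ with
$\Mod_A(\OO/\varpi^n)$. Put $P=\Pi^0\otimes(\eta^0)^{-1}$. By
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:finite}, we can apply
Lemma~\ref{lem:lift} with $m=m_\Pi$ to $(U,W,q)=(P,\OO,d)$ and to
$(U,W,q)=(\OO,P,\delta_H)$.
\end{proof}

\end{document}
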